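\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\title{$6j$-symbols and truncated tetrahedra: a short proof of Costantino's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\def\mn{\mathbb{N}}
\def\mc{\mathbb{C}}
\def\mr{\mathbb{R}}
\def\mh{\mathbb{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
We give a short proof of Costantino's theorem that the $U_q(sl_2)$ $6j$-symbols of hyperbolic type grow at a rate equal to twice the volume of a truncated hyperbolic tetrahedron. The equation for the largest term of the symbol says that two vectors of a Euclidean plane are parallel. Taking norms turns it into the formula for the length of an edge. This replaces both the Murakami--Yano--Ushijima volume formula and the deformation theory of link complements used in the original proof.
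\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Many quantum invariants of links and $3$-manifolds are assembled from the $6j$-symbols of $U_q(sl_2)$, so these symbols are a natural place to look for the geometry predicted by the Volume Conjecture. A $6j$-symbol is an explicit function $S(\vec b)$ of a variable $q$, determined by an admissible coloring $\vec b=(b_0,\ldots,b_5)$ of the edges of a tetrahedron (Definition \ref{def:sixj}). We number the edges so that the \emph{vertex triples}, the triples of edges sharing a vertex, are
$$\{0,1,2\},\qquad \{0,4,5\},\qquad \{3,1,5\},\qquad \{3,4,2\}.$$

\begin{question}\label{que:main}
If $\vec b^n/n$ converges to $\vec\theta\in\mr_+^6$, how fast does the leading coefficient of $S(\vec b^n)$ at $q=e^{2\pi\sqrt{-1}/n}$ grow?
\end{question}

Taylor and Woodward (\cite{TW}) treated a range of $\vec\theta$ in which the symbols oscillate and the geometry is spherical. Costantino (\cite{Co}) treated the $\vec\theta$ of \emph{hyperbolic type}, those for which
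\begin{equation}\label{eq:hyp}
1<\theta_i+\theta_j+\theta_k<2,\qquad 0<\theta_i+\theta_j-\theta_k<1
\end{equation}
for every ordering $(i,j,k)$ of every vertex triple. The purpose of this paper is to give a simpler proof of his result.

\begin{teo}[Costantino, \cite{Co}]\label{teo:main}
Let $\vec\theta$ be of hyperbolic type and let $\vec b^n$ be admissible $6$-tuples of half-integers with $\vec b^n/n\to\vec\theta$. For large $n$ the symbol $S(\vec b^n)$ has a simple pole at $q=e^{2\pi\sqrt{-1}/n}$, and
$$\lim_{n\to\infty}\frac{2\pi}{n}\log|\ev_n S(\vec b^n)|=2\Vol(T(\vec\alpha)),$$
where $T(\vec\alpha)$ is the truncated tetrahedron with dihedral angles $\alpha_i=|2\pi\theta_i-\pi|$.
\end{teo}

Costantino deduced from this a generalized Volume Conjecture for fundamental shadow links. Analogues of the theorem at other roots of unity, and for more general tetrahedra, were later found in \cite{CM}, \cite{BDKY} and \cite{BY}.

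Let us recall the original proof. The relevant terms of the sum defining $S(\vec b^n)$ have the same sign, so the growth rate is the maximum of a function of one real variable. The difficulty is to recognize this maximum as a volume. When all $\theta_i\geq\frac12$, this is done in \cite{Co} by quoting the dilogarithm formula of Murakami and Yano (\cite{MY}), as extended to truncated tetrahedra by Ushijima (\cite{Us}); Chen and Murakami (\cite{CM}) rely on the same formula. For the other $\vec\theta$, the proof in \cite{Co} passes through the hyperbolic structures on an auxiliary link complement and the results of Neumann and Zagier on their volume.

Ushijima proves the volume formula by comparing its derivatives with Schl\"afli's formula. He writes down two complex critical points in terms of the square root of a Gram determinant, substitutes them in a quotient of eight linear factors, and records the outcome of the algebra; see \cite{Mu} for the corresponding spherical computation. Other approaches use scissors congruences (\cite{DL}, \cite{Mo}) or, under a regularity assumption on the growth, recursion relations (\cite{CGV}).

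We keep Costantino's reduction to a maximum, and Ushijima's plan of comparing derivatives and fixing the constant at the regular ideal octahedron. The new step is Proposition \ref{prop:key}, where the critical point is eliminated without being computed. Its equation can be written as
$$u-\lambda v=\xi-\lambda\eta,$$
where $u,v$ are vectors of a Euclidean plane depending only on $\vec\theta$, the vectors $\xi,\eta$ have length $1$ and form a known angle, and $\lambda$ determines the derivative we want. Equating the squared norms of the two sides gives the formula for the length of an edge. The computation takes a few lines, and it is the same whichever side of $\frac12$ the $\theta_i$ lie on.

We quote only three classical facts: the classification of truncated tetrahedra (which is needed to state the theorem), Schl\"afli's formula, and the volume of the regular ideal octahedron.

{\bf Notation.} We set $q_n=e^{2\pi\sqrt{-1}/n}$ and $q_n^{1/2}=e^{\pi\sqrt{-1}/n}$. For $f$ meromorphic near $q_n$, the first non-zero coefficient of its Laurent series at $q_n$ is written $\ev_n f$; it is multiplicative in $f$. The Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ is continuous, odd and $\pi$-periodic. Dihedral angles are interior angles.

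\section{Truncated tetrahedra}\label{sec:tetrahedra}
In this section we describe how the volume of a truncated tetrahedron varies with its angles, and we compute the length of an edge. The results are standard.

\subsection{Angles and volume}
\begin{defi}
In the Klein model of $\mh^3$, take a tetrahedron whose vertices lie outside the closed ball and whose edges all meet the closed ball. Cut off each vertex along its polar plane, which is orthogonal to the three faces through that vertex. The result is a \emph{truncated tetrahedron}. Its \emph{faces} and its \emph{edges} $e_0,\ldots,e_5$ are what remains of the original ones. An edge tangent to the sphere is reduced to an ideal vertex and has angle $0$.
\end{defi}

\begin{teo}[\cite{BB}, \cite{FP}]\label{teo:exist}
Let $\vec\alpha\in[0,\pi)^6$. There is a truncated tetrahedron $T(\vec\alpha)$ with angle $\alpha_i$ at $e_i$ if and only if $\alpha_i+\alpha_j+\alpha_k<\pi$ for every vertex triple. It is unique up to isometry.
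\end{teo}

\begin{example}\label{ex:oct}
$T(\vec 0)$ is the regular ideal octahedron. It is a union of four ideal tetrahedra with angles $\frac\pi2,\frac\pi4,\frac\pi4$, and so has volume $8\Lambda(\frac\pi4)$ (\cite{Mi1}).
\end{example}

\begin{teo}[Schl\"afli, see \cite{Mi2}]\label{teo:schlafli}
In a smooth family of compact convex polyhedra of $\mh^3$ of fixed combinatorial type, $d\Vol=-\frac12\sum_e\ell_e\,d\alpha_e$, where $\ell_e$ and $\alpha_e$ are the length and the dihedral angle of the edge $e$.
\end{teo}

From now on we use the variables
$$\gamma_i=2\pi\theta_i,\qquad \alpha_i=|\gamma_i-\pi|,\qquad c_i=\cos\gamma_i=-\cos\alpha_i.$$
Conditions \eqref{eq:hyp} say that $|(\gamma_i-\pi)\pm(\gamma_j-\pi)\pm(\gamma_k-\pi)|<\pi$ for all signs, that is, $\alpha_i+\alpha_j+\alpha_k<\pi$. Let $\Omega\subset\mr^6$ be the open convex set of these $\vec\gamma$, and put $V(\vec\gamma)=\Vol(T(\vec\alpha))$. Let $\Omega^*\subset\Omega$ be the dense subset where no $\gamma_i$ equals $\pi$; there $T(\vec\alpha)$ is compact and each $e_i$ has length $\ell_i>0$.

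In the hyperboloid model, the outward unit normals to the four faces form a basis of $\mr^{3,1}$, and the two normals at $e_i$ have scalar product $c_i$. Each truncation plane is cut out by the linear span of the three normals at the corresponding vertex. In particular, the eight bounding planes can locally be chosen to depend smoothly on $\vec\gamma\in\Omega$.

\begin{lemma}\label{lem:volume}
The function $V$ is continuous on $\Omega$, and on $\Omega^*$ it satisfies
$$2\,\frac{\partial V}{\partial\gamma_i}=\sgn(\pi-\gamma_i)\,\ell_i.$$
\end{lemma}
\begin{proof}
The formula is Theorem \ref{teo:schlafli}, since the angles along the truncation triangles are constantly $\frac\pi2$.

For continuity we must check that no volume escapes to infinity. Fix a point of $\Omega$ and a ball $B$ centered at an interior point $o$ of $T=T(\vec\alpha)$. The volume of $T\cap B$ and the area of $\partial T\cap B$ vary continuously. So does the area of $\partial T$, which is $8\pi-2\sum\alpha_i$ by Gauss--Bonnet. Hence, given $\epsilon>0$, we can choose $B$ so that $\partial T\setminus B$ has area less than $\epsilon$ for all nearby $\vec\gamma$. The cone from $o$ over this set covers $T\setminus B$ up to measure zero, and its volume is at most $\epsilon/2$ because $\int_0^r\sinh^2t\,dt\leq\frac12\sinh^2r$.
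\end{proof}

\subsection{The length of an edge}
For $\vec\gamma\in\Omega$ we set
\begin{gather*}
h(t)=\cos t-c_0=2\sin\frac{\gamma_0+t}{2}\,\sin\frac{\gamma_0-t}{2},\\
P_+=h(\gamma_1+\gamma_2)\,h(\gamma_4+\gamma_5),\qquad P_-=h(\gamma_1-\gamma_2)\,h(\gamma_4-\gamma_5),\\
N=c_1c_5+c_2c_4-c_0(c_1c_4+c_2c_5)-c_3\sin^2\gamma_0.
\end{gather*}
Suppose $\gamma_0\neq\pi$, and let $\nu,\nu'$ be unit vectors of a Euclidean plane with $\nu\cdot\nu'=c_0$. Denote by $w(\varphi,\psi)$ the vector whose scalar products with $\nu$ and $\nu'$ are $\cos\varphi$ and $\cos\psi$. Inverting the $2\times2$ Gram matrix of $\nu,\nu'$ gives
\begin{equation}\label{eq:dot}
\begin{split}
\sin^2\gamma_0\;w(\varphi,\psi)\cdot w(\varphi',\psi')={}&\cos\varphi\cos\varphi'+\cos\psi\cos\psi'\\
&-c_0(\cos\varphi\cos\psi'+\cos\psi\cos\varphi').
\end{split}
\end{equation}
The numbers $\cos(\varphi\pm\psi)$ have sum $2\cos\varphi\cos\psi$ and product $\cos^2\varphi+\cos^2\psi-1$, so in particular
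\begin{equation}\label{eq:norm}
\sin^2\gamma_0\,\big(|w(\varphi,\psi)|^2-1\big)=h(\varphi+\psi)\,h(\varphi-\psi).
\end{equation}

\begin{lemma}\label{lem:length}
On $\Omega^*$ we have $\cosh\ell_0=N/\sqrt{P_+P_-}$.
\end{lemma}
\begin{proof}
Let $\nu,\nu',m,m'$ be the outward unit normals to the faces with edges $\{0,1,5\}$, $\{0,2,4\}$, $\{1,2,3\}$, $\{3,4,5\}$. Let $p,p'$ be the ends of $e_0$ at the vertices $\{0,1,2\}$, $\{0,4,5\}$. They are orthogonal to the Euclidean plane spanned by $\nu,\nu'$. Being on a truncation plane, $p$ lies in the span of $\nu,\nu',m$, and likewise $p'$ lies in the span of $\nu,\nu',m'$. Therefore
$$m=w(\gamma_1,\gamma_2)+\rho\,p,\qquad m'=w(\gamma_5,\gamma_4)+\rho'p',$$
with $\rho=-\langle m,p\rangle>0$ and $\rho'=-\langle m',p'\rangle>0$. As $m$ and $m'$ are unit vectors, $\rho^2=|w(\gamma_1,\gamma_2)|^2-1$ and $\rho'^2=|w(\gamma_5,\gamma_4)|^2-1$. Thus $\rho\rho'\sin^2\gamma_0=\sqrt{P_+P_-}$ by \eqref{eq:norm}. Finally
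$$c_3=\langle m,m'\rangle=w(\gamma_1,\gamma_2)\cdot w(\gamma_5,\gamma_4)-\rho\rho'\cosh\ell_0.$$
Multiply by $\sin^2\gamma_0$ and apply \eqref{eq:dot}.
\end{proof}

\section{The growth of $6j$-symbols}
In this section we define the $6j$-symbols and express their growth rate as the maximum $W$ of a concave function. We then prove that $W=V$.

\subsection{Quantum factorials and $6j$-symbols}
Let $\{k\}=-\sqrt{-1}\,(q^{k/2}-q^{-k/2})$ and $[k]=\{k\}/\{1\}$, and let $\{m\}!$ and $[m]!$ be their products over $1\leq k\leq m$.

\begin{defi}\label{def:sixj}
For $\vec b\in(\frac12\mn)^6$ put
\begin{gather*}
U_0=b_0+b_1+b_2,\quad U_1=b_0+b_4+b_5,\quad U_2=b_3+b_1+b_5,\quad U_3=b_3+b_4+b_2,\\
R_1=b_0+b_3+b_1+b_4,\quad R_2=b_0+b_3+b_2+b_5,\quad R_3=b_1+b_4+b_2+b_5.
\end{gather*}
The twelve differences $R_j-U_i$ are the twelve numbers $b_k+b_l-b_m$ with $\{k,l,m\}$ a vertex triple. We call $\vec b$ \emph{admissible} if they are non-negative integers. Its \emph{$6j$-symbol} is then
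$$S(\vec b)=(\sqrt{-1})^{-2\sum b_i}\left(\frac{\prod_{i,j}[R_j-U_i]!}{\prod_i[U_i+1]!}\right)^{\frac12}\ \sum_{z=\max U_i}^{\min R_j}\frac{(-1)^z\,[z+1]!}{\prod_i[z-U_i]!\,\prod_j[R_j-z]!}.$$
\end{defi}
The square root is the product of the four factors $\Delta$ of \cite{Co}; its sign will play no role. The next estimate is due to Garoufalidis and Le (\cite{GL}).

\begin{lemma}\label{lem:factorial}
Uniformly for $0\leq m<2n$,
$$\frac\pi n\log|\ev_n\{m\}!|=-\Lambda\Big(\frac{\pi m}{n}\Big)+O\Big(\frac{\log n}{n}\Big).$$
\end{lemma}
\begin{proof}
The value of $\{k\}$ at $q_n$ is $2\sin(\pi k/n)$. For $0<k<2n$ it vanishes only when $k=n$; that zero is simple and $|\ev_n\{n\}|=n$. Apart from this factor, the left side is a Riemann sum with step $\pi/n$ for $\int_0^{\pi m/n}\log|2\sin t|\,dt$. The subintervals touching $0$ or $\pi$ contribute $O(\frac{\log n}{n})$ to both the sum and the integral. On the rest, the error is at most the step times the total variation of the integrand, and this variation is $O(\log n)$.
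\end{proof}

\subsection{The growth rate as a maximum}
For $\vec\gamma\in\Omega$, let $T_0,\ldots,T_3$ and $Q_1,Q_2,Q_3$ be the sums $U_i$ and $R_j$ with each $b_k$ replaced by $\gamma_k/2=\pi\theta_k$. As is now customary (see for instance \cite{MeY}), we add a fourth term $Q_0=2\pi$. Conditions \eqref{eq:hyp} become
\begin{equation}\label{eq:range}
0<Q_j-T_i<\pi\qquad(0\leq i,j\leq3).
\end{equation}
Let $I=[\max T_i,\min Q_j]$, and define
$$F(x,\vec\gamma)=\sum_{i=0}^3\Lambda(x-T_i)+\sum_{j=0}^3\Lambda(Q_j-x)-\frac12\sum_{i,j=0}^3\Lambda(Q_j-T_i),\qquad W(\vec\gamma)=\max_{x\in I}F(x,\vec\gamma).$$
The following is the elementary part of Costantino's argument.

\begin{prop}\label{prop:max}
Under the hypotheses of Theorem \ref{teo:main}, $S(\vec b^n)$ has a simple pole at $q_n$ for large $n$, and $\frac\pi n\log|\ev_nS(\vec b^n)|\to W(\vec\gamma)$.
\end{prop}
\begin{proof}
Replacing every $[k]$ by $\{k\}$ divides the symbol by $\{1\}$. This affects neither claim, so we make the replacement. We have $\pi U_i/n\to T_i$ and $\pi R_j/n\to Q_j$, so by \eqref{eq:range}, for large $n$,
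$$n\leq U_i\leq 2n-2,\qquad 0\leq R_j-U_i<n.$$
Hence the only factorials vanishing at $q_n$ are the $\{U_i+1\}!$ and $\{z+1\}!$. Each $\{U_i+1\}!$ has a simple zero, so the square root has a double pole. The zero of $\{z+1\}!$ is simple for
\begin{equation}\label{eq:z}
\max U_i\leq z\leq\min(R_1,R_2,R_3,2n-2),
\end{equation}
and is of higher order for larger $z$.

Divide the sum by $\{n\}$ and set $q=q_n$. Only the terms \eqref{eq:z} survive; there is at least one and there are at most $n$. Since $\{k\}$ is positive for $0<k<n$ and negative for $n<k<2n$, they all have the sign $(-1)^z(-1)^{z+1-n}=(-1)^{n+1}$. So the sum has a simple zero and the symbol has a simple pole. Moreover, the modulus of $\ev_n$ of the sum is between $1$ and $n$ times that of the largest surviving term. By Lemma \ref{lem:factorial}, the uniform continuity of $\Lambda$ and the identity $-\Lambda(x)=\Lambda(Q_0-x)$,
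$$\frac\pi n\log|\ev_nS(\vec b^n)|=\max_z F\Big(\frac{\pi z}{n},\vec\gamma\Big)+o(1),$$
with $z$ as in \eqref{eq:z}. The points $\pi z/n$ form a progression of step $\pi/n$ whose ends tend to the ends of $I$. The right side therefore tends to $W(\vec\gamma)$.
\end{proof}

\subsection{The maximum is the volume}
The symmetries of the tetrahedron permute the $T_i$ and the $Q_j$, so they preserve $W$. It is thus enough to study $\partial W/\partial\gamma_0$. Only $T_0,T_1,Q_1,Q_2$ depend on $\gamma_0$, and we group the terms accordingly:
\begin{align*}
A&=2\sin(x-T_0)\sin(x-T_1),& B&=2\sin(x-T_2)\sin(x-T_3),\\
C&=2\sin(Q_1-x)\sin(Q_2-x),& D&=2\sin(Q_0-x)\sin(Q_3-x).
\end{align*}

\begin{lemma}\label{lem:critical}
The equation $AB=CD$ has exactly one solution $x$ in the interior of $I$, and $F$ attains its maximum on $I$ there. The function $W$ is smooth on $\Omega$. If $\lambda=A/C=D/B$ at this solution, then
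\begin{equation}\label{eq:derivative}
\exp\Big(2\,\frac{\partial W}{\partial\gamma_0}\Big)=\lambda\,\sqrt{\frac{P_-}{P_+}},\qquad\text{with }P_\pm>0.
\end{equation}
\end{lemma}
\begin{proof}
In the interior of $I$ all the arguments of $\Lambda$ lie in $(0,\pi)$, by \eqref{eq:range}. There
$$\frac{\partial F}{\partial x}=\log\frac{CD}{AB},\qquad \frac{\partial^2F}{\partial x^2}=-\sum_{i=0}^3\frac{\sin(Q_i-T_i)}{\sin(x-T_i)\sin(Q_i-x)}<0,$$
and $\partial F/\partial x$ goes from $+\infty$ to $-\infty$. This proves the first claim. By the implicit function theorem the solution is smooth in $\vec\gamma$. Hence so is $W$, and $\partial W/\partial\gamma_0=\partial F/\partial\gamma_0$ at the solution. This gives
$$2\,\frac{\partial W}{\partial\gamma_0}=\log\frac AC+\frac12\log\frac{4\prod_{j\in\{1,2\},\,i\in\{2,3\}}\sin(Q_j-T_i)}{4\prod_{j\in\{0,3\},\,i\in\{0,1\}}\sin(Q_j-T_i)}.$$
The arguments in the numerator are $\frac12(\gamma_0\pm(\gamma_1-\gamma_2))$ and $\frac12(\gamma_0\pm(\gamma_4-\gamma_5))$. Those in the denominator are, modulo $2\pi$, the negatives of $\frac12(\gamma_0\pm(\gamma_1+\gamma_2))$ and $\frac12(\gamma_0\pm(\gamma_4+\gamma_5))$. So the numerator is $P_-$ and the denominator is $P_+$. Both are positive by \eqref{eq:range}.
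\end{proof}

We come to the main step.

\begin{prop}\label{prop:key}
On $\Omega^*$ we have $2\,|\partial W/\partial\gamma_0|=\ell_0$.
\end{prop}
\begin{proof}
Let $x$ and $\lambda$ be as in Lemma \ref{lem:critical}. Put $y=2x-Q_3$ and
\begin{align*}
\varphi&=\tfrac12(\gamma_1+\gamma_2+\gamma_4+\gamma_5)=Q_3,&\psi&=\tfrac12(\gamma_1+\gamma_2-\gamma_4-\gamma_5)=T_0-T_1,\\
\varphi'&=\tfrac12(\gamma_1-\gamma_2-\gamma_4+\gamma_5)=T_2-T_3,&\psi'&=\tfrac12(\gamma_1-\gamma_2+\gamma_4-\gamma_5)=Q_1-Q_2.
\end{align*}
The identity $2\sin a\sin b=\cos(a-b)-\cos(a+b)$ gives
\begin{align*}
D&=\cos\varphi-\cos y,& A&=\cos\psi-\cos(y-\gamma_0),\\
B&=\cos\varphi'-\cos(y-\gamma_3),& C&=\cos\psi'-\cos(y-\gamma_3-\gamma_0).
\end{align*}
In the Euclidean plane $\mc$ take $\nu=1$, $\nu'=e^{\sqrt{-1}\gamma_0}$ and
$$u=w(\varphi,\psi),\qquad v=w(\varphi',\psi'),\qquad \xi=e^{\sqrt{-1}y},\qquad \eta=e^{\sqrt{-1}(y-\gamma_3)}.$$
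The scalar products of $u-\xi$ with $\nu,\nu'$ are $D,A$, and those of $v-\eta$ are $B,C$. Since $(D,A)=\lambda(B,C)$, we get $u-\xi=\lambda(v-\eta)$, that is,
$$u-\lambda v=\xi-\lambda\eta.$$
Take squared norms. As $|\xi|=|\eta|=1$ and $\xi\cdot\eta=c_3$, the variable $y$ disappears:
\begin{equation}\label{eq:key}
\lambda^{-1}(|u|^2-1)+\lambda\,(|v|^2-1)=2\,(u\cdot v-c_3).
\end{equation}
To evaluate the coefficients we list the sums and differences of the four angles:
$$\begin{array}{c|cc|cc|cc}
 &\varphi,\psi&\varphi',\psi'&\varphi,\varphi'&\psi,\psi'&\varphi,\psi'&\psi,\varphi'\\ \hline
+&\gamma_1+\gamma_2&\gamma_1-\gamma_2&\gamma_1+\gamma_5&\gamma_1-\gamma_5&\gamma_1+\gamma_4&\gamma_1-\gamma_4\\
-&\gamma_4+\gamma_5&\gamma_5-\gamma_4&\gamma_2+\gamma_4&\gamma_2-\gamma_4&\gamma_2+\gamma_5&\gamma_2-\gamma_5
\end{array}$$
By \eqref{eq:norm}, the first two columns give $\sin^2\gamma_0\,(|u|^2-1)=P_+$ and $\sin^2\gamma_0\,(|v|^2-1)=P_-$. By $2\cos a\cos b=\cos(a+b)+\cos(a-b)$, the other four give
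$$\cos\varphi\cos\varphi'+\cos\psi\cos\psi'=c_1c_5+c_2c_4,\qquad \cos\varphi\cos\psi'+\cos\psi\cos\varphi'=c_1c_4+c_2c_5,$$
so $\sin^2\gamma_0\,(u\cdot v-c_3)=N$ by \eqref{eq:dot}. Thus \eqref{eq:key} reads $\lambda^{-1}P_++\lambda P_-=2N$. Dividing by $2\sqrt{P_+P_-}$ and using \eqref{eq:derivative} and Lemma \ref{lem:length}, we obtain
$$\cosh\Big(2\,\frac{\partial W}{\partial\gamma_0}\Big)=\frac{N}{\sqrt{P_+P_-}}=\cosh\ell_0,$$
which is the claim.
\end{proof}

Up to signs and order, the passage from $\gamma_1,\gamma_2,\gamma_5,\gamma_4$ to $\varphi,\psi,\varphi',\psi'$ is a Regge symmetry. The table checks the instance we need of its known compatibility with the geometry of tetrahedra (see \cite{DL}, \cite{Mo}, \cite{AI}).

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:max} it is enough to show that $W=V$ on $\Omega$. Only a sign and a constant remain to be found, and we read both on the segment $\vec\gamma=(\pi+t,\pi,\pi,\pi,\pi,\pi)$, $|t|<\pi$. There $P_+=P_-$, and the point $x=(7\pi+t)/4$ of $I$ gives
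$$A=D=2\sin^2\frac{\pi-t}{4},\qquad B=C=2\sin^2\frac{\pi+t}{4}.$$
So this $x$ is the maximum point. By \eqref{eq:derivative}, $\partial W/\partial\gamma_0=\log\tan\frac{\pi-t}{4}$, which has the sign of $\pi-\gamma_0$. At $t=0$ we find $W=8\Lambda(\frac\pi4)-8\Lambda(\frac\pi2)=8\Lambda(\frac\pi4)$, which equals $V$ by Example \ref{ex:oct}.

Now consider a component of $\Omega^*$, that is, the convex set obtained by fixing the signs of all the $\pi-\gamma_i$. On it $\partial W/\partial\gamma_0$ does not vanish, by Proposition \ref{prop:key}, and so has constant sign. The closure of the component contains one half of the segment above, so this sign is that of $\pi-\gamma_0$. By symmetry the same argument applies to every edge, and Lemma \ref{lem:volume} gives
$$2\,\frac{\partial W}{\partial\gamma_i}=\sgn(\pi-\gamma_i)\,\ell_i=2\,\frac{\partial V}{\partial\gamma_i}\qquad(0\leq i\leq5).$$
Hence the continuous function $W-V$ is constant on the closure in $\Omega$ of each component. These closures cover $\Omega$, and all of them contain the point $(\pi,\ldots,\pi)$, where $W=V$.
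\end{proof}

\end{document}
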